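# The price of splitting a record: sharp limits for interactive differential privacy with vertically partitioned data

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that $d$ organizations each hold one attribute of the same $n$ individuals. Amorino and Gloter showed that privatizing each entry separately at level $\varepsilon$ reduces the effective sample size for the joint law to $n\varepsilon^{2d}$. We determine what is possible when each organization may process its whole column and interact with the others for arbitrarily many rounds. This freedom removes the privacy cost of exactly one coordinate: the effective sample size is $n\varepsilon^{2(d-1)}$.

The main result is a Fisher information inequality for all such protocols. It gives the asymptotic minimax risk of every counting query on $d$ bits, at all privacy levels, up to a factor polynomial in $d$. In particular, it determines the exact exponential rate at which the error for private set union grows with the number of parties. It also gives sharp minimax rates for density estimation and for heavy-tailed joint moments.

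## 1. The problem

### Model

There are $n$ records $X_i=(X_i^1,\dots,X_i^d)$, with $d\ge2$. Party $j$ holds the column $(X_i^j)_{i\le n}$ and an independent private random seed.

A *protocol* has a finite but arbitrary number of rounds. In each round, the past messages determine a speaker, who publishes a measurable function of its column, its seed and the past messages. All spaces are standard Borel. Public randomness can be sent as a first message. We write $T$ for the transcript.

Let $\varepsilon_j\in(0,\infty]$ and $\delta\ge0$. The protocol is *private* if
$$
\mathbb P(T\in A\mid x)\le e^{\varepsilon_j}\,\mathbb P(T\in A\mid x')+\delta \tag{1}
$$
for all events $A$ and all arrays $x,x'$ that differ in one entry of column $j$. The value $\varepsilon_j=\infty$ means that column $j$ is unconstrained.

For i.i.d. records, $\mathcal R_n$ denotes the minimax squared error over all private protocols and all estimators based on $T$.

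This model contains componentwise local differential privacy (CLDP) [1], in which each message is computed from a single entry and earlier messages. It also contains every point-to-point protocol that protects each party against the coalition of all the others, because that coalition sees every message. Privacy is information-theoretic throughout.

### Previous results

- Amorino and Gloter [1] motivate CLDP by an insurer and a tax office that hold different columns. For a common $\varepsilon\le1$, they prove the rate $(n\varepsilon^{2d})^{-\beta/(\beta+d)}$ for pointwise estimation of a $\beta$-Hölder density. For $\mathbb E\prod_jX^j$ under $k_j$-th moment bounds, they prove the rate $(n\varepsilon^{2d})^{-(1-s)}$, where $s=\sum_j1/k_j$. These lower bounds do not apply when a party aggregates over its own column.
- Kairouz, Oh and Viswanath [2] allow any $d$ and any interaction, with one bit per party. They prove that randomized response is optimal, and show that this fails when parties hold several bits.
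- For two parties holding whole columns, McGregor et al. [3] prove that inner products require error $\widetilde\Omega(\sqrt n)$. Chakraborty, Auddy and Cai [4] determine minimax rates for a correlation. Hadar et al. [5] solve the analogous problem under communication constraints.
- The recent preprint [6] studies interaction in vertically partitioned linear regression, whose target is determined by second moments.
- For set union, sketches that merge without loss cannot be both accurate and private [7]. The noise in the private sketch of [8] grows exponentially with the number of merged sets.

To my knowledge, no sharp lower bound was known for dependence among three or more columns under general protocols. The obstacle is that the records are no longer independent given the transcript, so one-record contraction inequalities cannot simply be added up.

## 2. Results

We identify a function on $\{0,1\}^d$ with its multi-affine extension, and write $\partial_S$ for the mixed derivative in the coordinates $S\subseteq[d]$.

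*Randomized response* at level $\varepsilon_j$ flips a bit with probability $1/(1+e^{\varepsilon_j})$. An affine rescaling of its output is an unbiased estimate of the bit, with variance
$$
\sigma_j^2=\frac1{4\sinh^2(\varepsilon_j/2)}.
$$

For a product of Bernoulli$(p_j)$ laws with $0<p_j<1$, put
$$
\nu_j=p_j(1-p_j),\qquad \rho_j=\frac{\nu_j}{\nu_j+\sigma_j^2},\qquad L_j=\min\Big\{e^{\varepsilon_j},\frac1{4\nu_j}\Big\}.
$$
Thus $\rho_j$ is the squared correlation between a bit and its randomized response. Let $\chi_S=\prod_{j\in S}(x_j-p_j)/\sqrt{\nu_j}$ and $\hat h(S)=\mathbb E[h\chi_S]$. Define
$$
w_S=\sum_{j\in S}L_j\prod_{l\in S\setminus\{j\}}\rho_l,\qquad B(h)=\sum_{S\ne\emptyset}w_S\,\hat h(S)^2 .
$$

**Theorem 1 (information inequality).** *Let the records be i.i.d. from this product law, and let $\gamma=\min_j\min\{p_j,1-p_j,\varepsilon_j\}$. For every private protocol and every $h:\{0,1\}^d\to\mathbb R$,*
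$$
\operatorname{Var}\Big(\mathbb E\Big[\sum_{i=1}^n h(X_i)\,\Big|\,T\Big]\Big)\le 14\,d\,n\,B(h)+C_d\,\gamma^{-C_d}\|h\|_\infty^2\,n^2\delta, \tag{2}
$$
*where $C_d$ depends only on $d$.*

If $\mathbb Eh=0$, the left side is the Fisher information of $T$ at $\theta=0$ for the densities $1+\theta h$. Randomized response on every entry gives the value $n\sum_S\hat h(S)^2\prod_{l\in S}\rho_l$. In (2), just one factor $\rho_j$ is removed from each product. For uniform bits, $L_j=1$ and $\rho_j=\tanh^2(\varepsilon_j/2)$.

**Theorem 2 (every counting query on bits).** *Order the parties so that $\varepsilon_1\le\dots\le\varepsilon_d$. For $f:\{0,1\}^d\to\mathbb R$, set*
$$
V(f)=\max_{x\in\{0,1\}^d}\sum_{S\ne\emptyset}\omega_S\,(\partial_Sf(x))^2,\qquad \omega_S=\prod_{l\in S\setminus\{\min S\}}\sigma_l^2 .
$$
*Consider estimating $\mathbb E_Pf$ over all laws $P$ on $\{0,1\}^d$, with $\delta=o(1/n)$. Then*
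$$
\frac{V(f)}{600\,d^4}\le\liminf_{n\to\infty}n\mathcal R_n\le\limsup_{n\to\infty}n\mathcal R_n\le d^2\,V(f).
$$

The constants are uniform in $f$ and in the privacy levels, and public columns are allowed.

**Example: set union.** Let each party hold a subset of $[n]$, with a common $\varepsilon<\infty$. The size of the union is $\sum_i\mathrm{OR}(x_i)$, and $V(\mathrm{OR})=\sum_{k=0}^{d-1}(1+\sigma^2)^k$.

If a protocol estimates this size with worst-case mean squared error $M_n$, then $\mathcal R_n\le2M_n/n^2+1/(2n)$. Hence
$$
\liminf_{n\to\infty}\frac{M_n}n\ge\frac{(1+\sigma^2)^{d-1}}{1200\,d^4}-\frac14 .
$$
The protocol of Section 5 achieves $\limsup M_n/n\le d^3(1+\sigma^2)^{d-1}$. So for every fixed $\varepsilon$, exponential growth in $d$ is unavoidable, and its base is exactly $1+\sigma^2$.

**Theorem 3 (finite-sample rates).** *Let all privacy levels equal $\varepsilon$, and let $\delta\le cn^{-C}$. Here $c$, $C$ and the constants implicit in $\asymp$ depend only on $d$ and on the fixed parameters of the problem.*

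**(a) Parity.** *Let $\varepsilon>0$ and $N=n\tanh^{2(d-1)}(\varepsilon/2)\ge1$. For estimating $\mathbb E\prod_jX^j$ on $\{-1,1\}^d$,*
$$
\frac1{40d^2N}\le\mathcal R_n\le\frac3N .
$$

**(b) Finite alphabets.** *Let $f$ be a function on a finite product set. Let $r$ be the least integer such that $f$ is a sum of functions of at most $r$ coordinates, and assume $r\ge2$. If $\varepsilon\le1$ and $N=n\varepsilon^{2(r-1)}\ge1$, the risk for $\mathbb Ef$ satisfies $\mathcal R_n\asymp1/N$.*

*In (c) and (d), let $\varepsilon\le1$ and $N=n\varepsilon^{2(d-1)}\ge1$.*

**(c) Densities.** *Consider densities on $[0,1]^d$ with $\beta$-Hölder norm at most $\mathcal L$, where $\beta>0$ and $\mathcal L>1$. Both at any fixed point and in integrated squared error,*
$$
\mathcal R_n\asymp N^{-2\beta/(2\beta+2d-1)}.
$$

**(d) Heavy tails.** *Consider laws with $\mathbb E|X^j|^{k_j}\le1$ for all $j$, where $1<k_j<\infty$ and $s=\sum_j1/k_j<1$. The risk for $\mathbb E\prod_jX^j$ satisfies*
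$$
\mathcal R_n\asymp N^{-\min\{1,\;2(1-s)\}}.
$$

Parts (c) and (d) solve the two estimation problems of [1] without restriction on the protocol. In both, the exponent of $n$ changes as well as the power of $\varepsilon$. All our upper bounds use $\delta=0$ and two stages of communication.

## 3. Proof of Theorem 1

The proof has two ingredients. First, privacy forces the posterior covariance of each column to be a positive semidefinite matrix plus a remainder that is small in mean square. Second, a potential that is concave in each party's variables controls the effect of these remainders over any number of rounds.

The use of separately concave functions follows Burkholder [9]. Martingales of posterior means in two-party protocols appear in [10].

Replacing $h$ by $h-\mathbb Eh$, we assume $\mathbb Eh=0$.

### 3.1 Coordinates

Fix a party and omit its index. Let $X\sim\mathrm{Bernoulli}(p)$, and let $Z$ be its randomized response. Put
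$$
q^-=\mathbb P(X=1\mid Z=0),\quad q^+=\mathbb P(X=1\mid Z=1),\quad \Delta=q^+-q^-,\quad Y=\frac{X-q^-}{\Delta}.
$$
The odds of $q^\pm$ are $e^{\pm\varepsilon}$ times the odds of $p$, and $\mathbb E[Y\mid Z]=Z$. With $\zeta=\mathbb EY=\mathbb EZ$, we have
$$
\zeta(1-\zeta)=\rho\operatorname{Var}Y,\qquad \rho=\Delta\tanh(\varepsilon/2)\le\Delta. \tag{3}
$$
The second identity expresses the squared correlation as the product of the two regression slopes. Define
$$
\kappa=\frac{\zeta(1-\zeta)}{2d},\qquad v=\tfrac54L\operatorname{Var}Y,\qquad s(m)=m(1-m)+\kappa,\qquad u(m)=s(m)+\kappa,
$$
and let $I$ be the interval $\{m:s(m)\ge0\}$.

Apply this change of variables to every entry. Let $H$ be the multi-affine polynomial with $h(X_i)=H(Y_i)$. Then
$$
H(\zeta)=0,\qquad \hat h(S)^2=(\partial_SH(\zeta))^2\prod_{j\in S}\operatorname{Var}Y^j. \tag{4}
$$

Let $\mathcal F_t$ be generated by the first $t$ messages. By induction on $t$, the $d$ pairs (column, seed) are independent given $\mathcal F_t$, and a message changes only the conditional law of its speaker's pair. Therefore
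$$
m_i^j(t)=\mathbb E[Y_i^j\mid\mathcal F_t],\qquad b_{ik}^j(t)=\mathbb E[Y_i^jY_k^j\mid\mathcal F_t]
$$
are martingales that move only when party $j$ speaks. Omitting $t$ denotes the final value. By conditional independence of the columns, the left side of (2) equals
$$
\mathbb E\Big(\sum_iH(m_i)\Big)^2 .
$$

### 3.2 What privacy provides

Define
$$
g_i^j=\mathbb E\big[Y_i^j\mid T,(X_k^j)_{k\ne i}\big],\qquad e_i^j(t)=\mathbb E\big[\big((g_i^j)^2-g_i^j\big)_+\mid\mathcal F_t\big].
$$
Row $i$ *dies* at the first time that $e_i^j(t)>\kappa_j$ for some $j$. Let $G$ be the set of rows that never die. The next lemma shows that $G=[n]$ almost surely when $\delta=0$.

**Lemma 4.** *Each row dies with probability at most $\eta=\delta\sum_j(\kappa_j\Delta_j^2)^{-1}$. While row $i$ is alive, $m_i^j(t)\in I_j$. For $i\in G$,*
$$
\operatorname{Var}(g_i^j\mid T)\le s_j(m_i^j),\qquad \mathbb E[(Y_i^j-g_i^j)^2\mid T]\le v_j .
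$$

*Proof.* Omit $i$ and $j$. Let $q=q^-+\Delta g$ be the posterior probability that the entry equals 1. If $\varepsilon=\infty$, then $g\in[0,1]$ automatically.

Otherwise, let $P_0$ and $P_1$ be the laws of $(T,(X_k^j)_{k\ne i})$ given that the entry is 0 and 1, respectively. Averaging (1) over the other entries shows that they satisfy the same privacy inequality. For the event $A=\{q>q^+\}$,
$$
\mathbb E(q-q^+)_+=p(1-q^+)\big(P_1(A)-e^\varepsilon P_0(A)\big)\le p\delta .
$$
Similarly, $\mathbb E(q^--q)_+\le(1-p)\delta$. Hence $\mathbb E\operatorname{dist}(g,[0,1])\le\delta/\Delta$.

Since $|g|$ and $|1-g|$ are at most $1/\Delta$,
$$
\operatorname{dist}(g,[0,1])\le(g^2-g)_+\le\operatorname{dist}(g,[0,1])/\Delta .
$$
So $e(t)$ is a nonnegative martingale with mean at most $\delta/\Delta^2$. Doob's maximal inequality gives the first claim.

For a living row, Jensen's inequality gives $m(t)^2-m(t)\le e(t)\le\kappa$, so $m(t)\in I$. At the final time,
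$$
\operatorname{Var}(g\mid T)=\mathbb E[g^2-g\mid T]+m(1-m)\le s(m).
$$

Finally, if the odds of $y$ are $a$ times those of $p$, then $y(1-y)=a\nu/(1-p+pa)^2\le\nu\max\{a,1/a\}$. Thus $y(1-y)\le L\nu$ on $[q^-,q^+]$. This function is 1-Lipschitz on $[0,1]$, so
$$
\mathbb E[(Y-g)^2\mid T]=\frac{\mathbb E[q(1-q)\mid T]}{\Delta^2}\le L\operatorname{Var}Y+\frac\kappa\Delta\le v .
$$
The last step uses (3), $d\ge2$ and $L\ge1$. ∎

**Lemma 5 (covariance decomposition).** *Fix the transcript and a party $j$. There are symmetric $G\times G$ matrices $C^j$ and $R^j$ such that:*

1. *$\operatorname{Cov}(Y_i^j,Y_k^j\mid T)=C^j_{ik}+R^j_{ik}$ for $i\ne k$;*
2. *$C^j\succeq0$, $R^j_{ii}\ge0$ and $C^j_{ii}+R^j_{ii}\le s_j(m_i^j)$;*
3. *$R^j\succeq-v_j\,\mathrm{Id}$ and $\sum_k(R^j_{ik})^2\le2v_j\,s_j(m_i^j)$.*

*Proof.* Omit $j$, condition on $T$, and restrict all vectors to $G$.

The residual $Y_i-g_i$ is orthogonal to every function of the other entries of the column. Hence
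$$
\Gamma:=\operatorname{Cov}(g,Y)=\operatorname{Cov}(Y)-D,
$$
where $D$ is diagonal with $D_{ii}=\mathbb E(Y_i-g_i)^2\le v$. In particular, $\Gamma$ is symmetric and $\Gamma_{ii}=\operatorname{Var}g_i$. Adding $v\,\mathrm{Id}-D$ to the lower right block of the covariance matrix of $(g,Y)$ gives
$$
\begin{pmatrix}\operatorname{Cov}(g)&\Gamma\\ \Gamma&\Gamma+v\,\mathrm{Id}\end{pmatrix}\succeq0 .
$$
If $(\Gamma+v\,\mathrm{Id})z=0$, positivity forces $\Gamma z=0$, and so $z=0$. The lower right block is therefore positive definite, and its Schur complement gives
$$
\Gamma^2(\Gamma+v\,\mathrm{Id})^{-1}\preceq\operatorname{Cov}(g).
$$

Using the spectral decomposition of $\Gamma$, set $C=(\Gamma-v)_+$ and $R=\min\{\Gamma,v\}$. Then $\Gamma=C+R$. For real $x>-v$,
$$
(x-v)_+\le\frac{x^2}{x+v},\qquad \min\{x,v\}^2\le\frac{2v\,x^2}{x+v}.
$$
Thus $0\preceq C\preceq\operatorname{Cov}(g)$ and $R^2\preceq2v\operatorname{Cov}(g)$. Taking diagonal entries and applying Lemma 4 proves the claims. ∎

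### 3.3 Two separately concave potentials

For $m\in\prod_jI_j$ and $U\subseteq[d]$, define
$$
W_U(m)=\sum_{S\cap U=\emptyset}\big(\partial_{S\cup U}H(m)\big)^2\prod_{l\in S}u_l(m^l).
$$
We abbreviate $W_{\{j\}}$ and $W_{\{j,l\}}$ to $W_j$ and $W_{jl}$. The function $W_U$ is nonnegative and does not depend on the coordinates in $U$. It is affine in each other coordinate $l$. To see this, pair $S$ with $S\cup\{l\}$ and use
$$
(a+bx)^2+u_l(x)b^2=a^2+2abx+(x+2\kappa_l)b^2 .
$$
Keeping only the terms of $W_l$ with $j\in S$ gives
$$
s_j(m^j)\,W_{jl}(m)\le W_l(m). \tag{5}
$$

For $m,m'\in\prod_jI_j$ and $\tau\in\mathbb R^d$, let
$$
Q(m,m',\tau)=\sum_{S\subseteq[d]}\partial_SH(m)\,\partial_SH(m')\prod_{j\in S}\tau^j .
$$
Write $Q_j$ and $Q_{jl}$ for its partial derivatives in $\tau$. Put
$$
a_j=\sqrt{u_j(m^j)\,u_j(m'^j)},\qquad \overline W_j=\tfrac12\big(W_j(m)+W_j(m')\big).
$$
On the box $\{\tau:|\tau^j|\le a_j\text{ for all }j\}$, Cauchy–Schwarz gives
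$$
|Q_j|\le\overline W_j,\qquad |Q_{jl}|\le\sqrt{W_{jl}(m)W_{jl}(m')}\quad(j\ne l). \tag{6}
$$

Given also $b\in\mathbb R^d$, set $\tau^j=b^j-m^jm'^j$. Let $\tilde\tau^j$ be $\tau^j$ clipped to $[-a_j,a_j]$, and let $\lambda_j=|\tau^j-\tilde\tau^j|$. The two potentials are
$$
F(m,m',b)=Q(m,m',\tilde\tau)-\sum_j\lambda_j\overline W_j,
$$
$$
A(m)=W_\emptyset(m)+\sum_jv_j\Big(d+\frac{s_j(m^j)}{\kappa_j}\Big)W_j(m).
$$

**Lemma 6.** *For each $j$, with the other variables fixed, $F$ is concave in $(m^j,m'^j,b^j)\in I_j\times I_j\times\mathbb R$, and $A$ is concave in $m^j\in I_j$.*

*Proof.* The only term of $A$ that is not affine in $m^j$ is a nonnegative multiple of the concave function $s_j(m^j)$. This proves the claim for $A$.

For $F$, write $(x,x',y)=(m^j,m'^j,b^j)$. By a Schur complement, the condition $|y-xx'|\le a_j$ is equivalent to
$$
\begin{pmatrix}1&x&x'\\ x&x+2\kappa_j&y\\ x'&y&x'+2\kappa_j\end{pmatrix}\succeq0 .
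$$
It therefore defines a convex set. Consequently $xx'+a_j$ is concave and $xx'-a_j$ is convex on $I_j^2$. It follows that both functions
$$
\lambda^+=(y-xx'-a_j)_+,\qquad \lambda^-=(xx'-a_j-y)_+
$$
are convex. They satisfy $\lambda_j=\lambda^++\lambda^-$ and $xx'+\tilde\tau^j=y-\lambda^++\lambda^-$.

Pairing $S$ with $S\cup\{j\}$ shows that $Q(m,m',\tilde\tau)$ is an affine function of $(x,x',xx'+\tilde\tau^j)$. Its last coefficient is $Q_j$. Neither $Q_j$ nor $\overline W_j$ depends on $(x,x',y)$. For $l\ne j$, the term $\lambda_l\overline W_l$ is affine in $(x,x')$. Hence
$$
F=\text{affine}-(\overline W_j+Q_j)\lambda^+-(\overline W_j-Q_j)\lambda^- .
$$
Both coefficients in parentheses are nonnegative by (6). ∎

### 3.4 An inequality for each transcript

**Lemma 7.** *Almost surely,*
$$
\Big(\sum_{i\in G}H(m_i)\Big)^2\le\sum_{\substack{i,k\in G\\ i\ne k}}F(m_i,m_k,b_{ik})+\sum_{i\in G}A(m_i).
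$$

*Proof.* All row indices range over $G$. Let $c_{ik}=(C^j_{ik})_{j\le d}$, and define
$$
\Lambda_{ik}=Q(m_i,m_k,c_{ik})+\sum_jR^j_{ik}\,Q_j(m_i,m_k,c_{ik}).
$$

*The full sum.* By the Schur product theorem, each matrix $(\prod_{j\in S}C^j_{ik})_{i,k}$ is positive semidefinite. Keeping only $S=\emptyset$ therefore gives
$$
\sum_{i,k}Q(m_i,m_k,c_{ik})\ge\Big(\sum_iH(m_i)\Big)^2 .
$$
For the same reason, the matrix $(Q_j(m_i,m_k,c_{ik}))_{i,k}$ is positive semidefinite. Its diagonal entries are at most $W_j(m_i)$. Since $R^j\succeq-v_j\,\mathrm{Id}$, we obtain
$$
\Big(\sum_iH(m_i)\Big)^2\le\sum_{i,k}\Lambda_{ik}+\sum_i\sum_jv_jW_j(m_i). \tag{7}
$$

*Diagonal terms.* The polynomial $Q(m_i,m_i,\cdot)$ has nonnegative coefficients. By Lemma 5(2),
$$
\Lambda_{ii}\le Q\big(m_i,m_i,(C^j_{ii}+R^j_{ii})_j\big)\le W_\emptyset(m_i). \tag{8}
$$

*Off-diagonal terms.* At the point $(m_i,m_k,b_{ik})$ we have $\tau^j=C^j_{ik}+R^j_{ik}$ and
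$$
|C^j_{ik}|\le\sqrt{s_j(m_i^j)\,s_j(m_k^j)}\le a_j-\kappa_j .
$$
Therefore
$$
|\tilde\tau^j-C^j_{ik}|\le|R^j_{ik}|,\qquad \lambda_j\le(|R^j_{ik}|-\kappa_j)_+\le\frac{(R^j_{ik})^2}{4\kappa_j}.
$$

Apply Taylor's formula to $Q$ along the segment from $c_{ik}$ to $\tilde\tau$. This segment lies in the box where (6) holds, and $Q_{jj}=0$. Replacing $\tilde\tau^j-C^j_{ik}$ by $R^j_{ik}$ in the linear term costs at most $\lambda_j\overline W_j$. Thus
$$
\Lambda_{ik}\le F(m_i,m_k,b_{ik})+2\sum_j\lambda_j\overline W_j+\sum_{j<l}|R^j_{ik}R^l_{ik}|\sqrt{W_{jl}(m_i)W_{jl}(m_k)} . \tag{9}
$$

By symmetry and Lemma 5(3), the middle terms of (9), summed over $i\ne k$, contribute at most
$$
\sum_i\sum_j\frac{v_j\,s_j(m_i^j)}{\kappa_j}\,W_j(m_i). \tag{10}
$$
Each summand in the last term of (9) is at most
$$
\frac{v_l}{2v_j}(R^j_{ik})^2\,W_{jl}(m_i)+\frac{v_j}{2v_l}(R^l_{ik})^2\,W_{jl}(m_k).
$$
By Lemma 5(3) and (5), its sum over $i,k$ is at most $\sum_i\big(v_lW_l(m_i)+v_jW_j(m_i)\big)$. Summing over $j<l$ gives
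$$
(d-1)\sum_i\sum_jv_jW_j(m_i). \tag{11}
$$
Combining (7)–(11) proves the lemma. ∎

### 3.5 Taking expectations

Suppose first that $\delta=0$. Only one party's variables move in each round. By Lemma 6, both $F(m_i(t),m_k(t),b_{ik}(t))$ and $A(m_i(t))$ are supermartingales. For $i\ne k$, the first starts at $H(\zeta)^2=0$. The second starts at $A(\zeta)$. Lemma 7 then bounds the left side of (2) by $nA(\zeta)$.

For $\delta>0$ we must account for dead rows. We have $\Delta_j\ge\rho_j\ge\gamma^3/4$. We also have $\kappa_j\ge\gamma/(4d)$, because $\zeta_j$ lies between $p_j$ and $1/2$. All the martingales stay in the box of radius $\max_j\Delta_j^{-2}$. Moreover $|H|\le\|h\|_\infty$ on $\{0,1\}^d$, since $H(Z)=\mathbb E[h(X)\mid Z]$, and $u_j\ge\kappa_j$ on $I_j$. It follows that, on the part of their domains inside this box, $F$ and $A$ are bounded and Lipschitz, with constants at most $C_d\gamma^{-C_d}\|h\|_\infty^2$.

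Let $\Phi$ be $F$ or $A$, and let $z_t$ be its argument. Suppose the rows involved are alive at time $t$. Concavity and the Lipschitz bound give an affine function $\ell$ of the next speaker's variables with three properties:

- $\ell(z_t)=\Phi(z_t)$;
- $\ell\ge\Phi$ on the part of the domain inside the box;
- $|\ell|\le M:=C_d\gamma^{-C_d}\|h\|_\infty^2$ on the whole box, after enlarging $C_d$.

Hence
$$
\Phi(z_t)=\mathbb E[\ell(z_{t+1})\mid\mathcal F_t]\ge\mathbb E[\Phi(z_{t+1})\mathbf 1_{\text{alive at }t+1}\mid\mathcal F_t]-M\,\mathbb P(\text{death at }t+1\mid\mathcal F_t).
$$
Summing over rounds, the expected final value of $\Phi$ on the event of survival is at most $\Phi(z_0)+2M\eta$. This also holds if a row is dead at time 0, since then $\eta\ge1$.

Finally, $|H(m_i)|=|\mathbb E[h(X_i)\mid T]|\le\|h\|_\infty$. Restoring the dead rows therefore increases the expected square by at most $2n^2\eta\|h\|_\infty^2$. So the left side of (2) is at most $nA(\zeta)$ plus a term of the stated form in $\delta$.

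It remains to bound $A(\zeta)$. We have $s_j(\zeta_j)/\kappa_j=2d+1$ and $u_j(\zeta_j)=(1+1/d)\rho_j\operatorname{Var}Y^j$. Using (4), $(1+1/d)^d\le e$ and $\prod_{l\in S}\rho_l\le w_S$, we get
$$
W_\emptyset(\zeta)\le e\,B(h),\qquad \sum_jv_jW_j(\zeta)\le\tfrac54e\,B(h).
$$
For $d\ge2$, this gives $A(\zeta)\le e\big(1+\tfrac54(3d+1)\big)B(h)\le14\,d\,B(h)$. Theorem 1 follows. ∎

## 4. From Theorem 1 to minimax lower bounds

Theorem 1 concerns bits and product laws. The next lemma transfers it to the models we need. Its conditioning step is in the spirit of restriction arguments for the coin problem [11].

Let $\mu=\bigotimes_j\mu_j$ be a product law on arbitrary alphabets. A *direction* is a function of $\mu$-mean zero of the form
$$
g(x)=h\big(\varphi_1(x^1),\dots,\varphi_d(x^d)\big),
$$
where $h$ is multi-affine, $\varphi_j$ takes values in $[0,1]$, and $p_j=\int\varphi_j\,d\mu_j\in(0,1)$. Write $B(g)=B(h)$, and let $E_n(g)$ be the last term of (2) for $h$. Both are computed with these $p_j$.

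**Lemma 8.** *Let $(g_a)$ be a finite family of directions with $B(g_a)\le B$ and $E_n(g_a)\le E$. Let $t>0$ satisfy $t\sum_a|g_a|\le1/2$. Fix $\alpha\in(0,1]$ and a law $P_*$, and let*
$$
P_\theta=(1-\alpha)P_*+\alpha\Big(1+\sum_a\theta_ag_a\Big)\mu .
$$
*Draw the $\theta_a$ independently with density $t^{-1}\cos^2(\pi x/(2t))$ on $[-t,t]$. Then, for every private protocol, every $a$ and every estimator,*
$$
\mathbb E(\hat\theta_a-\theta_a)^2\ge\frac1{28\,d\,\alpha nB+4E+\pi^2/t^2}.
$$

*Proof.* We first check that (2) holds for a direction $g$ under $\mu$. Given the data, draw independent bits with means $\varphi_j(X_i^j)$. Equivalently, draw the bits first, and let each party privately sample each entry given its bit and then run the protocol. This is a private protocol on the bits. Given the data and the transcript, the conditional mean of $h$ at the bits of row $i$ is $g(X_i)$. So (2) applies.

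Now fix $\theta$, and put $f_\theta=1+\sum_a\theta_ag_a\ge1/2$. Label each row by its mixture component. The score of the labelled data for $\theta_a$ is the sum of $g_a(X_i)/f_\theta(X_i)$ over the rows of the second component. Flag each such row independently with probability $1/(2f_\theta(X_i))$. The score of $T$ is then
$$
\mathbb E\Big[\,2\sum_{i\text{ flagged}}g_a(X_i)\,\Big|\,T\Big].
$$

Each row is flagged with probability $\alpha/2$. Given the flags and the unflagged rows, the flagged rows are i.i.d. with law $\mu$. Fixing the unflagged rows leaves a private protocol on the flagged ones. By Jensen's inequality and (2), the Fisher information for $\theta_a$ is at most
$$
\mathcal I=4\big(14\,d\,(\alpha n/2)B+E\big).
$$

The van Trees inequality [12] states that, in a regular one-parameter model with Fisher information at most $\mathcal I$, the Bayes risk for this prior is at least $1/(\mathcal I+\pi^2/t^2)$. We apply it conditionally on the other coordinates of $\theta$. The model is regular: the likelihood ratio of $T$ relative to $\theta=0$ is a polynomial in $\theta$ with bounded coefficients, and is at least $2^{-n}$. ∎

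## 5. Proof of Theorem 2

**Lower bound.** We may assume that $f$ is not constant. Let $x^*$ attain the maximum in $V(f)$. Let $\mu$ flip each coordinate of $x^*$ independently with probability $1/(4d)$. Then all $\nu_j$ equal a common value $\nu\ge7/(32d)$.

Take the single direction $h=\sum_{S\ne\emptyset}\hat f(S)\chi_S/w_S$, with $\alpha=1$. Then
$$
B:=B(h)=\sum_{S\ne\emptyset}\frac{\hat f(S)^2}{w_S},\qquad \mathbb E_\theta f=\mathbb E_0f+\theta B .
$$
Here $t$ can be fixed independently of $n$, and $E_n=o(n)$. Lemma 8 gives $\liminf n\mathcal R_n\ge B/(28d)$.

The $\rho_l$ are nondecreasing in $l$, and $1/\rho_l\ge\sigma_l^2/\nu$. Together with $L_j\le1/(4\nu)$, this gives
$$
\frac1{w_S}\ge\frac4d\,\nu^{2-|S|}\,\omega_S .
$$
Also $\hat f(S)^2=\nu^{|S|}(\mathbb E_\mu\partial_Sf)^2$.

Consider the vector $z(x)=(\sqrt{\omega_S}\,\partial_Sf(x))_{S\ne\emptyset}$. Its Euclidean norm is at most $\sqrt{V(f)}$, with equality at $x^*$. Since $\mu(x^*)\ge3/4$, we have $|\mathbb E_\mu z|\ge\frac12\sqrt{V(f)}$. Therefore
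$$
B\ge\frac{4\nu^2}d\,|\mathbb E_\mu z|^2\ge\frac{49\,V(f)}{1024\,d^3},
$$
which proves the lower bound.

**Upper bound.** We extend the two-stage scheme known for two parties [3, 4]. Write
$$
f(x)=f(0)+\sum_jx_jG_j(x),\qquad G_j(x)=\partial_jf(0,\dots,0,x_{j+1},\dots,x_d).
$$
Fix $\xi\in(0,1)$. In the first stage, each party publishes randomized responses at level $(1-\xi)\varepsilon_j$. Let $\tilde X_i$ be their unbiased rescaling. In the second stage, party $j$ publishes
$$
\frac1n\sum_iX_i^j\,G_j(\tilde X_i)
$$
through the Laplace mechanism [13] at level $\xi\varepsilon_j$. The sensitivity is $O(1/n)$, so the noise has variance $O(n^{-2})$.

Given the past, only two messages depend on a given entry, so the protocol is private. The sum of the second-stage messages and $f(0)$ is unbiased for $n^{-1}\sum_if(X_i)$, conditionally on the data.

With $\sigma_l$ and $V$ evaluated at the reduced privacy levels,
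$$
\mathbb E[G_j(\tilde X)^2\mid X=x]=\sum_{S\subseteq\{j+1,\dots,d\}}(\partial_SG_j(x))^2\prod_{l\in S}\sigma_l^2\le V(f).
$$
So the mean squared error is at most $d^2V(f)/n+O(n^{-2})$. This holds both for the population mean and for the empirical mean of any fixed input. Letting $\xi\to0$ completes the proof. ∎

## 6. Proof of Theorem 3

In every part, $N\ge1$ implies $n\varepsilon^2\ge N\ge1$. Every direction below has $\|h\|_\infty\le1$ and $\gamma\ge c/n$. The assumption on $\delta$ therefore ensures $E_n\le1$.

We use a standard type of randomizer [14]. Let $\varepsilon\le1$, and let $\phi$ be a vector-valued function with $\|\phi(x)\|_1\le D$. Put $b=3D/\varepsilon$, and release independent variables $Z_u\in\{-b,b\}$ with means $\phi_u(x)$. The log-likelihood ratio between two inputs is at most
$$
\sum_u\Big[\log\Big(1+\frac{|\phi_u(x)|}b\Big)-\log\Big(1-\frac{|\phi_u(x')|}b\Big)\Big]\le\frac{5D}{2b}\le\varepsilon .
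$$
We call this *randomizing $\phi$*.

### (a) Parity

Apply Lemma 8 with $\mu$ uniform, $g$ the parity, $\alpha=1$ and $t=1/2$. Then $nB=dN$, so
$$
\mathcal R_n\ge\frac1{28d^2N+4+4\pi^2}\ge\frac1{40d^2N}.
$$

For the upper bound, parties $2,\dots,d$ publish randomized responses. Party 1 multiplies its signs by their unbiased rescalings and releases the average through the Laplace mechanism. The risk is at most
$$
\frac1N+\frac8{Nn\varepsilon^2}\le\frac3N,
$$
because $n\varepsilon^2\ge4n\tanh^2(\varepsilon/2)\ge4$.

### (b) Finite alphabets

Write $f$ as a finite sum of products of at most $r$ one-variable functions, and split the privacy budgets among the products. For each product, all but one of the parties involved randomize their factor. The remaining party releases the average of the products through the Laplace mechanism. The risk is $O(N^{-1}+n^{-2}\varepsilon^{-2r})=O(1/N)$.

For the lower bound, some mixed difference of $f$ of order $r$ is nonzero. Otherwise, expanding $f$ in mixed differences about a base point would express it as a sum of functions of fewer than $r$ coordinates.

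Let $\mu$ be uniform on the corresponding $r$-dimensional subcube, and let $g$ be its parity. Take $\varphi_j\equiv1/2$ on the unused coordinates. Then $\int fg\,d\mu\ne0$ and $nB(g)\le dN$. Lemma 8 gives $\mathcal R_n\ge c/N$.

### (c) Densities

Let $K=\lceil N^{1/(2\beta+2d-1)}\rceil$.

**Upper bound.** Let $(e_u)_{u\le k}$ be the orthonormal piecewise Legendre basis of degree less than $\lceil\beta\rceil$ on $K$ equal subintervals of $[0,1]$. Then $k\le CK$ and $\sum_u|e_u(x)|\le D:=C\sqrt K$.

Parties $2,\dots,d$ randomize this vector for each entry. Party 1 releases all the coefficients
$$
\frac1n\sum_ie_{u_1}(X_i^1)\prod_{j\ge2}Z^j_{i,u_j}
$$
through the Laplace mechanism. Their joint $\ell^1$ sensitivity is at most $2D(kb)^{d-1}/n$. Each released coefficient is unbiased, with variance at most
$$
b^{2(d-1)}\Big(\frac{\mathcal L}n+\frac{8D^2k^{2(d-1)}}{n^2\varepsilon^2}\Big)\le\frac{CK^{d-1}}N .
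$$
Here we used $K^{2d-1}\le CN\le Cn\varepsilon^2$.

The resulting series estimator has variance at most $D^{2d}\cdot CK^{d-1}/N\le CK^{2d-1}/N$ at every point. Its bias is at most $CK^{-\beta}$, by Taylor's theorem and the uniform boundedness of the projection in the supremum norm. Both risks are therefore $O(K^{-2\beta})$.

**Lower bound.** Let $\mu$ be uniform. Fix a smooth $\psi:\mathbb R\to[0,1]$ supported in $(-1/4,1/4)$, with $\psi(0)=1$. For $a\in\{0,\dots,K-1\}$, put $\varphi_a(x)=\psi(Kx-a-1/4)$. All these functions have the same integral $p\asymp1/K$, and $p\le1/(2K)$. For a multi-index $\mathbf a$, define
$$
g_{\mathbf a}(x)=\prod_j\big(\varphi_{a_j}(x^j)-p\big).
$$

For each partial derivative $\partial$ of order $m\ge0$, we have $\sum_{\mathbf a}|\partial g_{\mathbf a}|\le C_mK^m$. With $t=cK^{-\beta}$, all the densities $f_\theta=1+\sum_{\mathbf a}\theta_{\mathbf a}g_{\mathbf a}$ therefore belong to the Hölder class, and $t\sum_{\mathbf a}|g_{\mathbf a}|\le1/2$.

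Since $\varepsilon\le1$, we have $L_j\le e$ and $\rho_j\le2p\varepsilon^2$. Hence
$$
nB(g_{\mathbf a})\le n\,de\,p^d(2p\varepsilon^2)^{d-1}\le CNK^{1-2d}\le CK^{2\beta}.
$$
Lemma 8 gives $\mathbb E(\hat\theta_{\mathbf a}-\theta_{\mathbf a})^2\ge cK^{-2\beta}$ for every $\mathbf a$.

Now consider the functions
$$
\prod_j\Big(\varphi_{a_j}(x^j)-\varphi_{a_j}\big(x^j-\tfrac1{2K}\big)\Big).
$$
They have disjoint supports and squared norms $c_1K^{-d}$. Their inner products with $f_\theta$ are $c_2K^{-d}\theta_{\mathbf a}$, where $c_1,c_2>0$ are constants. By Bessel's inequality, every estimator $\hat f$ yields estimators $\hat\theta_{\mathbf a}$ with
$$
\|\hat f-f_\theta\|_2^2\ge cK^{-d}\sum_{\mathbf a}(\hat\theta_{\mathbf a}-\theta_{\mathbf a})^2 .
$$
This proves the integrated lower bound.

For a fixed point $x_0$, use the single direction $g=\prod_j(\varphi_j-p_j)$ with $\varphi_j(x)=\psi(K(x-x_0^j))$. Again $p_j\asymp1/K$ and $p_j\le1/2$, so $g(x_0)\ge2^{-d}$. The same calculation gives a risk of at least $cK^{-2\beta}$.

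### (d) Heavy tails

**Lower bound.** Let $P_*$ be the point mass at 0, let $\mu$ be uniform on $\prod_j\{\pm\alpha^{-1/k_j}\}$, and let $g$ be the product of the signs. Every $P_\theta$ satisfies the moment constraints, and its joint moment is $\alpha^{1-s}\theta$. Lemma 8 with $t=1/2$ gives
$$
\mathcal R_n\ge\frac{c\,\alpha^{2(1-s)}}{\alpha N+1}.
$$
Taking $\alpha=1$ and $\alpha=1/N$ proves the lower bound.

**Upper bound.** Each row is handled by the party whose entry is the most extreme.

Let the *level* $U^j$ be the least integer $u\ge0$ with $|X^j|^{k_j}\le2^u$. Then $\mathbb E2^{U^j}\le3$. Put $J=\lceil\log_2N\rceil$. At privacy level $\varepsilon/2$, each party $l$ randomizes the vector
$$
\big(2^{-u/k_l}X^l\,\mathbf 1\{U^l=u\}\big)_{0\le u\le J},
$$
whose $\ell^1$ norm is at most 1. For each row with $U^j\le J$, party $j$ computes
$$
\Xi^j=X^j\prod_{l<j}\Big(\sum_{u<U^j}2^{u/k_l}Z^l_u\Big)\prod_{l>j}\Big(\sum_{u\le U^j}2^{u/k_l}Z^l_u\Big).
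$$
For the other rows it sets $\Xi^j=0$. It releases the average of $\Xi^j$ through the Laplace mechanism at level $\varepsilon/2$. The estimator is the sum of these $d$ releases.

Given the row, $\Xi^j$ has mean $\prod_lX^l$ if $j$ is the first index of maximal level and $U^j\le J$. Otherwise it has mean zero. The bias is therefore at most
$$
\sum_j\mathbb E\big[2^{sU^j}\mathbf 1\{U^j>J\}\big]\le3d\,N^{-(1-s)} .
$$

Summing geometric series gives
$$
|\Xi^j|\le C\varepsilon^{-(d-1)}\,2^{sU^j}\,\mathbf 1\{U^j\le J\}.
$$
So the sampling variance is at most $CN^{-1}2^{(2s-1)_+J}\le CN^{-\min\{1,2(1-s)\}}$.

The Laplace noise has standard deviation at most $CN^s/(n\varepsilon^d)$. This is at most $CN^{-(1-s)}$, because $d\le2(d-1)$. Adding the three contributions proves the upper bound. ∎

## 7. What remains open

Theorem 2 leaves a polynomial factor in $d$, and takes $n\to\infty$ with $d$ fixed. Theorem 3 assumes a common privacy level. It would also be useful to extend Theorem 1 to arbitrary functions on large alphabets, with sharp dependence on the alphabet sizes.
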